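\documentstyle[12pt]{article}
\newcommand{\qed}{\hfill\rule{4pt}{8pt}\par\vspace{\baselineskip}}
\newtheorem{de}{Definition}[section]
\newtheorem{lm}[de]{Lemma}
\newtheorem{pr}[de]{Proposition}
\newtheorem{co}[de]{Corollary}
\newtheorem{te}[de]{Theorem}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\veps{\varepsilon}
\def\tl{\triangleleft}
\def\tr{\triangleright}
\def\bea{\begin{eqnarray*}}
\def\eea{\end{eqnarray*}}

\begin{document}
\title{Local integrals on Hopf algebras and self-injective dual algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual algebra of a quasi-co-Frobenius coalgebra is self-injective. We show that the converse fails over every field, and that in positive characteristic it fails even for Hopf algebras. We prove that the dual of a Hopf algebra is right self-injective if and only if every finite subset of the equations defining a left integral has a non-zero solution. This is used to determine all cocommutative Hopf algebras with self-injective dual, and all profinite groups with self-injective completed group algebra. In characteristic $p$, these are the groups having an open subgroup which is an extension of a pro-$p'$ group by an abelian $p$-group of finite exponent.
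\end{abstract}

\section{Introduction and preliminaries}

A left integral on a Hopf algebra $H$ is a solution $T\in H^*$ of the linear system
\begin{equation}\label{sys}
fT=f(1)T,\qquad f\in H^*.
\end{equation}
The notion is due to Larson and Sweedler \cite{ls}, and Sullivan \cite{su} showed that the space of solutions has dimension at most 1. Much of the later theory recognizes the existence of a non-zero solution from other properties. It is equivalent to $H$ being co-Frobenius, quasi-co-Frobenius or semiperfect as a coalgebra (see \cite{lin} and \cite[Chapter 5]{dnr}), and to the finiteness of the coradical filtration \cite{ace}. For arbitrary coalgebras, Iovanov \cite{io} and D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and Toader \cite{dnt} related the co-Frobenius property to the dimension of the spaces of integrals with values in a comodule. The method of \cite{dnt} is to study the dual $C^*$ of a coalgebra $C$ as an abstract ring, and that paper also determines when this ring is semiperfect.

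The ring theoretic property closest to integrals is self-injectivity. A finite dimensional coalgebra is quasi-co-Frobenius exactly when its dual is self-injective. In arbitrary dimension, if $C$ is left quasi-co-Frobenius then $C^*$ is right self-injective (see \cite{gn} and \cite[Section 3.3]{dnr}). Related characterizations, which take the topology of $C^*$ into account, are given in \cite{hit}. This leaves the basic question whether self-injectivity of the ring $C^*$ is enough, and in particular whether a Hopf algebra with self-injective dual has a non-zero integral. We know of no answer in the literature.

In this paper we answer both questions negatively, and we identify what self-injectivity means for the dual of a Hopf algebra. We say that $H$ has local integrals if every finite subsystem of (\ref{sys}) has a non-zero solution. In Section \ref{secloc} we prove that this happens if and only if $H^*$ is right self-injective. The least dimension of the solution space of a finite subsystem is $0$, $1$ or infinite, and the value $1$ characterizes co-Frobenius Hopf algebras. In Section \ref{seccoc} we determine the cocommutative Hopf algebras with local integrals. In characteristic $p$ they include the enveloping algebra of every Lie algebra, so the infinite value occurs already for the polynomial algebra in one variable.

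In Section \ref{secprof} we determine the profinite groups $G$ for which the completed group algebra $k[[G]]$ is self-injective. The corresponding theorem for abstract groups, due to Connell \cite{con} and Renault \cite{ren}, says that $k[G]$ is self-injective only if $G$ is finite. One might therefore expect that in characteristic $p$ the Sylow $p$-subgroups of $G$ must be finite, which is the condition for the existence of an integral. We show that the correct condition is different: $G$ has an open subgroup which is abelian of finite exponent modulo a normal subgroup of order prime to $p$. Section \ref{secex} contains examples, among them a subcoalgebra of an incidence coalgebra which answers the first question over every field. We do not decide whether a Hopf algebra of characteristic $0$ with self-injective dual must have a non-zero integral, except in the cocommutative case.

The computations of Section \ref{secloc} are finite versions of those which give Sweedler's Hopf module structure on the rational dual \cite[Section 5.1]{sw}. Self-injectivity without a socle is known in graded settings, for the Steenrod algebra and other unions of Poincar\'e algebras \cite{am,mp}, and for FI-modules in characteristic $0$ \cite{ss,gl}. The latter results suggested our last example. The use of elements with open centralizer in Lemma \ref{noninil} follows the pattern of Passman's work on polynomial identities of group rings \cite[Chapter 5]{pa}.

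Throughout, $k$ is a field. A coalgebra $C$ is a $C^*$-bimodule by $f\cdot c=\sum c_1f(c_2)$ and $c\cdot f=\sum f(c_1)c_2$. A right $C$-comodule is a left $C^*$-module by $f\cdot m=\sum m_0f(m_1)$. We use two standard descriptions of flatness (see \cite[Section 4]{lam}). A left module $M$ over an algebra $R$ is flat if and only if $M^*$ is an injective right module. Thus {\em $C^*$ is right self-injective if and only if $C$ is a flat left $C^*$-module}. Also, $M$ is flat if and only if for every finite system of relations $\sum_ja_{ij}m_j=0$ in $M$ there are finitely many $b_{jl}\in R$ and $m'_l\in M$ with
$$m_j=\sum_lb_{jl}m'_l,\qquad \sum_ja_{ij}b_{jl}=0,$$
and it is enough to check this for a single relation.

In a left quasi-co-Frobenius coalgebra the injective envelopes of the simple right comodules are finite dimensional. In a Hopf algebra with a non-zero integral this holds on both sides. These facts can be found in \cite{dnr}. For profinite groups we refer to \cite{rz}.

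\section{Local integrals and self-injectivity}\label{secloc}

Let $H$ be a Hopf algebra with antipode $S$, which is not assumed to be bijective.

\begin{de}
For a finite subset $X$ of $H^*$, let
$$\int_X=\{T\in H^*\;|\;fT=f(1)T\mbox{ for all }f\in X\}.$$
We say that $H$ has local integrals if $\int_X\neq 0$ for every finite $X$.
\end{de}

Replacing each $f$ by $f-f(1)\veps$, we may always assume that the elements of $X$ vanish at $1$. Since $(fT)(h)=T(h\cdot f)$, we then have
\begin{equation}\label{zero}
\int_X=0\quad\mbox{if and only if}\quad H=\sum_{f\in X}H\cdot f.
\end{equation}

For $f,U\in H^*$ and $d\in H$, define $d\tr f$ and $U\tl d$ in $H^*$ by
$$(d\tr f)(h)=f(hd),\qquad (U\tl d)(h)=U(hS(d)).$$
Then $(U\tl d)\tl e=U\tl (de)$, and
\begin{equation}\label{sweedler}
f\,(U\tl d)=\sum\big((d_2\tr f)\,U\big)\tl d_1.
\end{equation}
Indeed, the value of the right hand side at $h$ is
$$\sum f(h_1S(d_2)d_3)\,U(h_2S(d_1))=\sum f(h_1)\,U(h_2S(d)).$$

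We first show that local integrals, when they exist, can be normalized.

\begin{lm}\label{unit}
Assume that $H$ has local integrals, and let $X\subseteq H^*$ be finite. Then $1=\sum_sT_s\cdot u_s$ for some finite families $T_s\in\int_X$ and $u_s\in H$.
\end{lm}
{\bf Proof:} Otherwise there is $g\in H^*$ such that $g(1)=1$ and $g(T\cdot u)=0$ for all $T\in\int_X$ and $u\in H$. Since $g(T\cdot u)=(gT)(u)$, this says that $gT=0$ for all $T\in\int_X$. But a non-zero $T\in\int_{X\cup\{g\}}$ satisfies $gT=T$, a contradiction. \qed

\begin{te}\label{main}
For a Hopf algebra $H$ the following assertions are equivalent.\\
{\rm (i)} $H^*$ is right self-injective.\\
{\rm (ii)} Some non-zero right $H$-comodule is flat as a left $H^*$-module.\\
{\rm (iii)} $H$ has local integrals.\\
If $S$ is bijective, they are also equivalent to $H^*$ being left self-injective.
\end{te}
{\bf Proof:} (i)$\Rightarrow$(ii) The comodule $H$ is flat.

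(ii)$\Rightarrow$(iii) Let $M\neq 0$ be a flat comodule and let $X\subseteq H^*$ be finite. Choose a non-zero finite dimensional subcomodule $N$ of $M$, and a finite dimensional subcoalgebra $D$ containing its coefficients. Let $Y$ be the finite dimensional space spanned by the elements $S(d)\tr f$ with $d\in D$ and $f\in X$.

The action of a basis of $Y$ on a basis of $N$ is described by a finite system of relations. Flatness applied to this system gives linear maps $\phi_l:N\ra H^*$ and elements $m'_l\in M$ such that
$$m=\sum_l\phi_l(m)\cdot m'_l,\qquad g\,\phi_l(m)=\phi_l(g\cdot m)\qquad (m\in N,\;g\in Y).$$
Let $\phi$ be one of the $\phi_l$ which is non-zero. For $m\in N$ put
$$T_m=\sum\phi(m_0)\tl S(m_1).$$
If $f\in X$, then (\ref{sweedler}) gives
\bea
fT_m&=&\sum\big((S(m_1)\tr f)\,\phi(m_0)\big)\tl S(m_2)\\
&=&\sum f(m_1S(m_2))\,\phi(m_0)\tl S(m_3)\\
&=&f(1)T_m,
\eea
so $T_m\in\int_X$. Since $\sum T_{m_0}\tl m_1=\phi(m)$, some $T_m$ is non-zero.

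(iii)$\Rightarrow$(i) We show that $H$ is flat. Let $\sum_ja_j\cdot c_j=0$, with $a_j\in H^*$ and $c_j\in H$. Let $D$ be a finite dimensional subcoalgebra containing all $c_j$, with basis $(e_l)$, and write $\Delta(c_j)=\sum_le_l\ot c_{jl}$, where $c_{jl}\in D$. Applying $\Delta$ to the relation, we get
$$\sum_ja_j\cdot c_{jl}=0\qquad\mbox{for every }l.$$
Let $X=\{e_l\tr a_j\}_{l,j}$. For $T\in\int_X$ and $d\in D$, formula (\ref{sweedler}) becomes
$$a_j\,(T\tl d)=\sum a_j(d_2)\,T\tl d_1=T\tl(a_j\cdot d).$$
Choose $T_s$ and $u_s$ as in Lemma \ref{unit}, and put $b_{jls}=T_s\tl c_{jl}$. The last two formulas show that $\sum_ja_jb_{jls}=0$ for all $l$ and $s$.

On the other hand, for any $T\in H^*$ and $u,c\in H$ we have
$$\sum(T\tl c_2)\cdot(uc_1)=\sum u_1c_1\,T(u_2c_2S(c_3))=(T\cdot u)\,c.$$
Therefore
$$\sum_{l,s}b_{jls}\cdot(u_se_l)=\sum_s(T_s\cdot u_s)\,c_j=c_j,$$
and $H$ is flat.

Finally, if $S$ is bijective, then its transpose is an anti-automorphism of $H^*$. \qed

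We can now place the uniqueness of integrals in a trichotomy.

\begin{co}\label{tri}
Let $\delta(H)$ be the least dimension of $\int_X$, as $X$ runs over the finite subsets of $H^*$. Then exactly one of the following holds.\\
{\rm (1)} $\delta(H)=0$, and $H^*$ is not right self-injective.\\
{\rm (2)} $\delta(H)=1$, and $H$ has a non-zero integral.\\
{\rm (3)} $\delta(H)$ is infinite, $H^*$ is right self-injective, and $H$ has no non-zero integral.
\end{co}
{\bf Proof:} Suppose that $\delta(H)$ is finite and is attained at $X$. Enlarging $X$ cannot decrease $\int_X$, so $\int_X$ is the space of left integrals. Then $\delta(H)\leq 1$ by Sullivan's theorem.

Now suppose that $H$ has a non-zero integral. Write $H=E\oplus E'$ as left comodules, where $E$ is an injective envelope of $k1$. Then $E$ is finite dimensional, and $H^*=E^*\oplus E'^*$ as left $H^*$-modules. The left ideal $\{f\;|\;f(1)=0\}$ is the sum of the cyclic module $E'^*$ and a subspace of $E^*$, so it has a finite generating set $X$. For this $X$, the space $\int_X$ is the space of left integrals, and thus $\delta(H)=1$. The statements about self-injectivity follow from Theorem \ref{main}. \qed

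\section{Cocommutative Hopf algebras}\label{seccoc}

A cocommutative Hopf algebra $H$ is the direct sum of its irreducible components, and the component $K$ containing $1$ is a Hopf subalgebra (see \cite[Chapter VIII]{sw}). Thus $K^*=eH^*$ for an idempotent $e$ with $e(1)=1$. The algebra $K^*$ is commutative and local, with maximal ideal $J=\{f\in K^*\;|\;f(1)=0\}$. If $e\in X$, then $\int_X\subseteq K^*$, and $fT=(fe)T$ for $T\in K^*$. Hence $H$ has local integrals if and only if $K$ does.

\begin{pr}\label{zerodiv}
With the notation above, every zero divisor of $K^*$ is nilpotent.
\end{pr}
{\bf Proof:} Let $fT=0$ with $T\neq 0$, and let $(K_n)_{n\geq 0}$ be the coradical filtration of $K$. We show by induction on $n$ that $f^{n+1}(d\tr T)=0$ for $d\in K_n$. This is clear for $K_0=k1$. If $d\in K_n$ with $n\geq 1$, then $\Delta(d)=1\ot d+\sum d'\ot d''$ with all $d''\in K_{n-1}$. Hence
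$$0=d\tr(fT)=f\,(d\tr T)+\sum(d'\tr f)(d''\tr T).$$
Multiplying by $f^n$ and using commutativity, we complete the induction.

Now choose $d$ with $T(d)\neq 0$. Then $d\tr T$ does not vanish at $1$, so it is invertible. Therefore $f$ is nilpotent. \qed

\begin{te}\label{cocomm}
Let $H$ be a cocommutative Hopf algebra, and let $K$ and $J$ be as above.\\
{\rm (1)} If ${\rm char}\;k=0$, then $H^*$ is self-injective if and only if $K=k$, and this holds if and only if $H$ has a non-zero integral.\\
{\rm (2)} If ${\rm char}\;k=p>0$, then $H^*$ is self-injective if and only if there is $r$ such that $f^{p^r}=0$ for all $f\in J$.
\end{te}
{\bf Proof:} If $K$ has local integrals, then every element of $J$ is a zero divisor, so $J$ is nil by Proposition \ref{zerodiv}. Conversely, if $J$ is nil, then a finite subset $X$ of $J$ generates a nilpotent ideal, and the last non-zero power of this ideal lies in $\int_X$. By Theorem \ref{main}, $H^*$ is therefore self-injective if and only if $J$ is nil.

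(1) If $K\neq k$, it contains a non-zero primitive element $d$. Choose $f\in J$ with $f(d)=1$. Then $f^n(d^n)=n!\neq 0$ for all $n$, so $J$ is not nil. If $K=k$, then $e$ is a non-zero integral, and in particular $H$ has local integrals.

(2) Suppose that $J$ is nil. In the finite topology $J$ is a product of discrete spaces, hence a Baire space. It is the union of the closed subgroups $\{f\in J\;|\;f^{p^r}=0\}$, so one of these is open. This subgroup contains $D^\perp$ for some finite dimensional subcoalgebra $D$ containing $1$. Since $J^s\subseteq D^\perp$ for some $s$, we get $f^{sp^r}=0$ for all $f\in J$. The converse is clear. \qed

\begin{co}\label{env}
Let ${\rm char}\;k=p>0$, and let $H$ be an infinite dimensional Hopf algebra generated by primitive elements, for instance the enveloping algebra of a non-zero Lie algebra. Then $H^*$ is self-injective, but $H$ has no non-zero integral and is neither left nor right quasi-co-Frobenius.
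\end{co}
{\bf Proof:} Here $H$ is cocommutative and $K=H$. Let $f\in J$, and let $d_1,\ldots,d_n$ be primitive, $n\geq 1$. Then
$$f^p(d_1\cdots d_n)=\sum_{\alpha}\;\prod_{j\in{\bf Z}/p}f\Big(\prod_{\alpha(i)=j}d_i\Big),$$
where $\alpha$ runs over the maps $\{1,\ldots,n\}\ra{\bf Z}/p$, and the inner products are taken in increasing order of $i$. Translation by ${\bf Z}/p$ permutes the maps $\alpha$ freely and preserves the summands, so the sum is zero. Thus $f^p=0$, and Theorem \ref{cocomm} applies. The other assertions hold because the injective envelope of $k1$ is $H$ itself, which is infinite dimensional. \qed

\section{Completed group algebras of profinite groups}\label{secprof}

Let $G$ be a profinite group, and let $C(G)$ be the Hopf algebra of locally constant functions $G\ra k$. Its dual is the completed group algebra $k[[G]]$, the inverse limit of the algebras $k[G/N]$ over the open normal subgroups $N$. Evaluation at $1\in C(G)$ is the augmentation, which we denote by $\epsilon$. The right action on $C(G)$ is given by $(h\cdot g)(y)=h(gy)$. We write $\omega(N)$ for the augmentation ideal of the ordinary group algebra $k[N]$, and we say that $G$ has local integrals if $C(G)$ does.

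In characteristic $0$ the Haar measure is a non-zero integral. In the rest of this section we therefore assume that ${\rm char}\;k=p>0$. A closed subgroup $B$ of order prime to $p$ still has a Haar measure $e_B\in k[[B]]$. It is an idempotent with $\epsilon(e_B)=1$ and $be_B=e_B$ for all $b\in B$.

\begin{lm}\label{perm}
Let $K$ be a closed subgroup of $G$.\\
{\rm (1)} If $G$ has local integrals, then so does $K$.\\
{\rm (2)} If $K$ is an infinite pro-$p$ group, and $T\in k[[G]]$ satisfies $gT=T$ for all $g\in K$, then $T=0$.\\
{\rm (3)} If $K$ is open and has local integrals, then so does $G$.\\
{\rm (4)} If $K$ is a normal pro-$p$ subgroup and $G$ has local integrals, then so does $G/K$.\\
{\rm (5)} If $K$ is normal of order prime to $p$ and $G/K$ has local integrals, then so does $G$.
\end{lm}
{\bf Proof:} (1) The projection $G\ra K\backslash G$ has a continuous section. Hence $C(G)$ is a direct sum of copies of $C(K)$ as a right $k[[K]]$-module, and $k[[G]]$ is a direct product of copies of $k[[K]]$ as a left module. If $X\subseteq k[[K]]$, then the components of a non-zero element of $\int_X\subseteq k[[G]]$ satisfy the same equations, and one of them is non-zero.

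(2) By the same decomposition we may assume that $G=K$. The image of $T$ in $k[K/N]$ is $c_N$ times the sum of the elements of $K/N$, for some $c_N\in k$. Choosing an open normal subgroup $N'$ properly contained in $N$, we get $c_N=[N:N']\,c_{N'}=0$.

(3) Let $g_1,\ldots,g_n$ represent the cosets $gK$, and let $X\subseteq k[[G]]$ be finite. For $f\in X$ write $fg_i=\sum_jg_jf_{ji}$ with $f_{ji}\in k[[K]]$. Since $f$ acts on the sum of the basis elements of $k[G/K]$ as the scalar $\epsilon(f)$, we have $\sum_i\epsilon(f_{ji})=\epsilon(f)$ for every $j$. Choose $0\neq T\in k[[K]]$ with $f_{ji}T=\epsilon(f_{ji})T$ for all $f,i,j$. Then $\sum_ig_iT$ is a non-zero element of $\int_X$.

(4) Let $A=C(G/K)\subseteq C(G)$, and suppose that $G/K$ does not have local integrals. By (\ref{zero}) there are $f_1,\ldots,f_n\in k[[G]]$ of augmentation zero such that $A=\sum_iA\cdot f_i$. Put
$$V_j=\{h\in C(G)\;|\;h\cdot\omega(K)^j=0\}.$$
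Then $V_0=0$. The union of the $V_j$ is $C(G)$, because $K$ acts on each $h$ through a finite $p$-group. Each $V_j$ is stable under $G$ and under multiplication by $A$, and $K$ acts trivially on $V_{j+1}/V_j$. Thus $V_{j+1}/V_j$ is a Hopf module over $A$. By the fundamental theorem of Hopf modules \cite[Theorem 4.1.1]{sw}, it is a direct sum of copies of $A$ as a right $k[[G]]$-module. Hence $V_{j+1}=V_j+\sum_iV_{j+1}\cdot f_i$ for all $j$. By induction $C(G)=\sum_iC(G)\cdot f_i$, which contradicts (\ref{zero}).

(5) The idempotent $e_K$ is central, and $e_Kk[[G]]\simeq k[[G/K]]$ as augmented algebras. Local integrals in this direct factor are local integrals in $k[[G]]$. \qed

The next lemma will allow us to construct an element with zero right annihilator, even when $G$ is a torsion group.

\begin{lm}\label{noninil}
Assume that $G$ has a countable base and no open abelian subgroup. Let $Q$ be a finite subgroup, $N$ an open normal subgroup and $m\geq 1$. Then there is $y\in\omega(N)$ which commutes with $Q$ and satisfies $y^m\neq 0$.
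\end{lm}
{\bf Proof:} Let $\Phi$ be the subgroup of elements of $G$ whose centralizer is open. It is the union of the countably many subgroups $C_G(L)$, with $L$ open and normal. None of these is open, since otherwise $L\cap C_G(L)$ would be open and abelian. A closed subgroup which is not open is nowhere dense, so $\Phi$ is meager.

Let $Q_0=Q\cap\Phi$. Shrinking $N$, we may assume that $Q_0$ centralizes $N$. Let $\Theta$ be a set of representatives for $Q/Q_0$ containing $1$. For $g\in N$, the element
$$t(g)=\sum_{q\in\Theta}(qgq^{-1}-1)\in\omega(N)$$
commutes with $Q$.

By a word of rank $r$ we mean a formal product, possibly empty, of symbols $qg_iq^{-1}$ with $q\in\Theta$ and $1\leq i\leq r$, in which each index $i$ occurs at most once. The standard word of rank $r$ is $g_1\cdots g_r$. We choose $g_1,\ldots,g_m\in N$ successively, so that for each $r\leq m$:
\begin{itemize}
\item[(a)] the standard word is the only word of rank $r$ with value $g_1\cdots g_r$;
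\item[(b)] $(g_{j+1}\cdots g_r)^{-1}q\notin\Phi$ for all $q\in\Theta$ and $0\leq j<r$.
\end{itemize}
For $r=0$ there is nothing to prove. Suppose that $g_1,\ldots,g_{r-1}$ have been chosen. Take an open normal subgroup $N'\subseteq N$ such that distinct values of words of rank $r-1$ remain distinct modulo $N'$. We look for $g_r=g$ in $N'$.

Consider a word of rank $r$ with value $g_1\cdots g_{r-1}g$. Deleting the symbol of index $r$, if it occurs, does not change the value modulo $N'$. By the choice of $N'$ and by (a), what remains is the standard word of rank $r-1$. If no symbol was deleted, then $g=1$. Otherwise the word is
$$g_1\cdots g_j\,(qgq^{-1})\,c,\qquad c=g_{j+1}\cdots g_{r-1},\quad 0\leq j\leq r-1,$$
and the equality of values says that $g$ commutes with $c^{-1}q$. If this word is not standard, then $c^{-1}q\notin\Phi$. For $j<r-1$ this is (b), and for $j=r-1$ it holds because $q\neq 1$. Thus (a) holds in rank $r$ for all $g\in N'$ outside a finite union of nowhere dense sets. Condition (b) excludes only finitely many cosets of $\Phi$. By Baire's theorem a suitable $g$ exists.

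Put $t_i=t(g_i)$. By (a), the group element $g_1\cdots g_m$ has coefficient $1$ in the left hand side of the identity
$$\sum_{\sigma\in S_m}t_{\sigma(1)}\cdots t_{\sigma(m)}=\sum_{I\subseteq\{1,\ldots,m\}}(-1)^{m-|I|}\Big(\sum_{i\in I}t_i\Big)^m.$$
Hence one of the elements $y=\sum_{i\in I}t_i$ satisfies $y^m\neq 0$. \qed

\begin{pr}\label{prop}
A pro-$p$ group $G$ with local integrals has an open abelian subgroup of finite exponent.
\end{pr}
{\bf Proof:} Let $X$ be a finite subset of $G$. A non-zero element of $\int_X$ is fixed by the closed subgroup generated by $X$, so this subgroup is finite by Lemma \ref{perm}(2). Thus $G$ is locally finite. An abelian torsion pro-$p$ group has finite exponent, since by Baire's theorem its subgroup of elements killed by $p^r$ is open for some $r$. It remains to find an open abelian subgroup.

Suppose that there is none. Then there is a descending sequence of open normal subgroups $L_i$ such that each $L_i/L_{i+1}$ is non-abelian. The quotient $G/\bigcap_iL_i$ has a countable base and no open abelian subgroup, and it has local integrals by Lemma \ref{perm}(4). So we may assume that $G$ has a countable base.

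We construct open normal subgroups $G=N_1\supseteq N_2\supseteq\cdots$, forming a base of neighborhoods of $1$, together with elements $y_n\in\omega(N_n)$. Suppose that $N_n$ and $y_1,\ldots,y_{n-1}$ have been chosen, and put $x_n=y_1+\cdots+y_{n-1}$. The support of $x_n$ generates a finite $p$-group $Q$, and $x_n\in\omega(Q)$. Hence $x_n^{m_n}=0$ for some $m_n\geq 1$. By Lemma \ref{noninil} there is $y_n\in\omega(N_n)$ which commutes with $x_n$ and satisfies $y_n^{m_n}\neq 0$. Choose $N_{n+1}\subseteq N_n$, contained in the $n$-th member of a fixed base at $1$, such that $y_n^{m_n}$ has non-zero image in $k[G/N_{n+1}]$.

The series $x=\sum_ny_n$ converges in $k[[G]]$, and $\epsilon(x)=0$. Let $xT=0$, and denote images in $k[G/N_{n+1}]$ by bars. Then $(\bar x_n+\bar y_n)\bar T=0$. Since $x_n$ and $y_n$ commute,
$$\bar y_n^{m_n}\bar T=(-\bar x_n)^{m_n}\bar T=0.$$
Write $\bar T=\sum_iT_i\bar g_i$, where the $g_i$ represent the cosets of $N_n$ and $T_i\in k[N_n/N_{n+1}]$. Each $T_i$ is annihilated by the non-zero element $\bar y_n^{m_n}$ of the local ring $k[N_n/N_{n+1}]$, so it has augmentation zero. This says that the image of $T$ in $k[G/N_n]$ is zero. As $n$ is arbitrary, $T=0$. Thus $\int_{\{x\}}=0$, a contradiction. \qed

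We have all that is needed for the classification.

\begin{te}\label{profinite}
Let $G$ be a profinite group and $k$ a field of characteristic $p>0$. The following assertions are equivalent.\\
{\rm (i)} $k[[G]]$ is right (equivalently, left) self-injective.\\
{\rm (ii)} $G$ has an open subgroup $K$, with a closed normal subgroup $O$ of order prime to $p$, such that $K/O$ is an abelian $p$-group of finite exponent.
\end{te}
{\bf Proof:} By Theorem \ref{main}, (i) means that $G$ has local integrals.

(ii)$\Rightarrow$(i) If $K/O$ has exponent $p^r$, then $k[[K/O]]$ is commutative and $f^{p^r}=\epsilon(f)^{p^r}$ for all its elements $f$. So $K/O$ has local integrals by Theorems \ref{cocomm} and \ref{main}. Now apply parts (5) and (3) of Lemma \ref{perm}.

(i)$\Rightarrow$(ii) Let $P$ be a Sylow $p$-subgroup of $G$. By Lemma \ref{perm}(1) and Proposition \ref{prop}, there is an open normal subgroup of $G$ whose intersection with $P$ is abelian of finite exponent. Replacing $G$ by this subgroup, we may assume that $P$ itself is abelian of finite exponent. By the Schur--Zassenhaus theorem $N_G(P)=PB$, where $B$ is a closed subgroup of order prime to $p$. By Maschke's theorem, applied to the Pontryagin dual, $P/P^p$ is a product of finite simple ${\bf F}_p[B]$-modules.

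We claim that only finitely many isomorphism types occur in this product. Otherwise $PB$ has a quotient $L=(\prod_{n\geq 1}V_n)B$ by a normal pro-$p$ subgroup, where the $V_n$ are pairwise non-isomorphic simple modules. By parts (1) and (4) of Lemma \ref{perm}, $L$ has local integrals.

Let $\omega_n$ be the augmentation ideal of ${\bf F}_p[V_n]$, on which $B$ acts by conjugation. Then $\omega_n/\omega_n^2\simeq V_n$. Choose a $B$-submodule $U_n$ with $\omega_n=U_n\oplus\omega_n^2$. Thus $U_n\simeq V_n$, and $U_n$ generates the nilpotent ideal $\omega_n$. Summation defines a continuous $B$-equivariant map $\Sigma:\prod_nU_n\ra k[[L]]$. Fix $u\in\prod_nU_n$ with all components non-zero, and choose $0\neq T\in k[[L]]$ such that
$$e_BT=T,\qquad \Sigma(u)T=0.$$
Since $bT=T$ for all $b\in B$, the set $\{z\;|\;\Sigma(z)T=0\}$ is a closed $B$-submodule of $\prod_nU_n$, and it contains $u$. The $U_n$ are simple and pairwise non-isomorphic, so this submodule maps onto every finite subproduct. Being closed, it is the whole product. Hence $\omega_nT=0$ for all $n$, and $T$ is fixed by the infinite pro-$p$ group $\prod_nV_n$. This contradicts Lemma \ref{perm}(2), and the claim is proved.

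It follows that an open subgroup of $B$ acts trivially on the Frattini quotient $P/P^p$. Since its order is prime to $p$, it acts trivially on $P$. Choose an open normal subgroup $G_1$ of $G$ such that $B\cap G_1$ centralizes $P$, and let $K=G_1P$. As $K/G_1$ is a $p$-group, $B\cap K\subseteq G_1$. Therefore $N_K(P)=P(B\cap K)$ centralizes $P$.

By the Frattini argument, the image of $N_K(P)$ in any finite continuous quotient of $K$ is the normalizer of the image of $P$. Burnside's theorem says that a finite group whose Sylow $p$-subgroup is central in its normalizer has a normal $p$-complement. So each of these quotients has a normal $p$-complement. The inverse limit of the complements is a closed normal subgroup $O$ of $K$, of order prime to $p$, with $K/O\simeq P$. \qed

\section{Some examples}\label{secex}

We begin with some special cases of the previous results, for a field of characteristic $p>0$.\\

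$\bullet$ If $H=k[t]$ with $t$ primitive, then $H^*$ is the ring of formal divided power series in one variable. By Corollary \ref{env} it is a commutative local self-injective ring. Its socle is the space of integrals, which is zero.\\

$\bullet$ If $G$ is an infinite direct power of a non-trivial finite $p$-group $P$, then $k[[G]]$ is self-injective if and only if $P$ is abelian. There is no non-zero integral in either case, by Lemma \ref{perm}(2).\\

$\bullet$ If $G$ is an infinite direct power of the symmetric group $S_3$, then $k[[G]]$ is self-injective for $p=2$, but not for $p=3$. In both cases the Sylow $p$-subgroups are elementary abelian.\\

The last example works over an arbitrary field. Let $\Lambda$ be the set of finitely supported sequences of non-negative integers, ordered componentwise. Its incidence coalgebra has a basis $\{e_{a,b}\;|\;a\leq b\}$, with $\Delta(e_{a,b})=\sum_{a\leq c\leq b}e_{a,c}\ot e_{c,b}$. Let $C$ be the subcoalgebra spanned by those $e_{a,b}$ for which every entry of $b-a$ is $0$ or $1$.

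\begin{pr}
The algebra $C^*$ is right self-injective, but $C$ is not left quasi-co-Frobenius. Moreover, every morphism of right comodules from $C$ to a finite dimensional comodule is zero.
\end{pr}
{\bf Proof:} Let $E_a$ be the span of the basis elements of $C$ with first index $a$. Then $C=\oplus_aE_a$ as right comodules, and $E_a$ is an injective envelope of $ke_{a,a}$. It is infinite dimensional, so $C$ is not left quasi-co-Frobenius.

For $b\in\Lambda$, let $\veps_b\in C^*$ be the idempotent which is $1$ on $e_{b,b}$ and $0$ on the other basis elements. The projective left module $C^*\veps_b$ consists of the functionals which vanish on all basis elements whose second index is not $b$.

Fix $a$. Take $n$ such that $a$ is supported in the first $n$ places, and let $b_n$ be obtained by adding $1$ to each of the first $n$ entries of $a$. The basis elements of $C$ with second index $b_n$ are exactly the $e_{c,b_n}$ with $a\leq c\leq b_n$. Therefore
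$$f\mapsto f\cdot e_{a,b_n}=\sum_{a\leq c\leq b_n}f(e_{c,b_n})\,e_{a,c}$$
is an isomorphism from $C^*\veps_{b_n}$ onto the submodule $M_n$ of $E_a$ spanned by the $e_{a,c}$ with $a\leq c\leq b_n$. The projective modules $M_n$ form an increasing sequence with union $E_a$. Hence $E_a$ is flat. So is $C$, and thus $C^*$ is right self-injective.

Finally, let $N$ be a finite dimensional right comodule. For large $n$ the idempotent $\veps_{b_n}$ acts as zero on $N$, while it fixes the generator $e_{a,b_n}$ of $M_n$. So every morphism $E_a\ra N$ vanishes on all $M_n$, and is zero. \qed

Thus self-injectivity of $C^*$ does not guarantee a single non-zero right integral, in the sense of \cite{dnt}, with values in a finite dimensional comodule.

\end{document}
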